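\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Invisible actions on a product of spheres]
{Invisible actions of a compact Lie group on a product of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact Lie group $G$ acts freely and smoothly on a
product of spheres $M$ in such a way that the inclusion
$G\to\Diff(M)$ is null-homotopic. More generally, any map
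$BG\to B\Diff(F)$ is realized on a given skeleton by a free action, once
$F$ is multiplied by a product of spheres. For connected $G$, it follows
that every graded subspace of $\pi_*(G)\otimes\Q$ occurs as the invisible
part of an action, simultaneously for diffeomorphisms, homeomorphisms and
self-homotopy equivalences.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the rational visibility problem of Kuribayashi
\cite{Ku}. It asks how much of the homotopy of a Lie group survives in the
automorphism spaces of a manifold on which the group acts.

Let a compact Lie group $G$ act smoothly on a closed manifold $M$, and let
$\lambda_{G,M}:G\to\Diff(M)$ be the homomorphism defining the action. For
connected $G$ we obtain maps
\[
G\longrightarrow\Diff_1(M)\longrightarrow\Homeo_1(M)\longrightarrow\aut_1(M),
\]
where $\aut(M)$ is the monoid of self-homotopy equivalences and the subscript
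denotes the identity component. As in \cite{Ku}, $G$ is {\it rationally
visible} in one of these spaces if the induced map on $\pi_*\otimes\Q$ is
injective. We write $n(G)$ for the set of degrees $i$ with
$\pi_i(G)\otimes\Q\neq0$. The set $vd(G,M)$ of {\it visible degrees} consists
of those $i\in n(G)$ in which the map to $\pi_i(\aut_1(M))\otimes\Q$ is
injective.

Most earlier results show that a group is visible. Notbohm and Smith
\cite{N-S} treated $G/T$ for a maximal torus $T$. Kuribayashi \cite{Ku}
extended this to arbitrary tori and computed $vd(G,M)$ for homogeneous spaces
of rank one. Coadjoint orbits are studied in \cite{R,K-M,G-K-T,Ke,C}. For
actions which need not be transitive, Reznikov \cite{R} proved that a
non-trivial Hamiltonian action of $SU(2)$ is injective on $\pi_3$. K\c edra
and McDuff \cite[Proposition 1.4]{K-M} extended this to smooth actions on
cohomologically symplectic manifolds. They left open whether the corresponding
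class $\rho\in\pi_3(\Diff(M))$ is non-zero for a general smooth action
\cite[Remark 1.2(ii)]{K-M}.

Some homotopy can be lost for simple reasons. The homomorphism
$A\mapsto(A,\overline A)$ from $U(m)$ to $U(2m)$ kills the rational homotopy
in degrees $4i+1$; see \cite{K-M}. A linear action on a large sphere is
rationally invisible in $\aut_1$. Neither device removes $\pi_3$ of a simple
group from $\Diff(M)$: a non-trivial homomorphism to a compact group is
injective on $\pi_3$, and a linear action is detected by the first Pontrjagin
class. The basic question is therefore whether a non-abelian connected group
must always leave some trace in the homotopy of $\Diff(M)$. Our main theorem
says that it need not, for any group.

\begin{thm}\label{thm:main1}
Let $G$ be a closed subgroup of $U(n)$ and $k$ a positive integer. There is a
free smooth action of $G$ on a product $M$ of $n+2$ spheres, all of odd
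dimension greater than $k$, such that
\[
B\lambda_{G,M}:BG\longrightarrow B\Diff(M)
\]
is null-homotopic on the $k$-skeleton. If $k>\dim G$, then
$\lambda_{G,M}:G\to\Diff(M)$ is null-homotopic.
\end{thm}

Every compact Lie group embeds in some $U(n)$, so the theorem covers all of
them. The conclusion is integral: $\lambda_{G,M}$ is zero on all homotopy
groups, torsion included. For $G=SU(2)$, the class $\rho$ attached to a circle
subgroup lies in the image of $\pi_3(G)$ by \cite[Remark 1.2(iv)]{K-M}. It
therefore vanishes, which answers the question of K\c edra and McDuff in the
negative.

As far as we know, even the existence of a free action of an arbitrary compact
Lie group on a product of spheres is new. Such actions were studied by Oliver
\cite{O}, who showed that for $SO(3)$ the spheres cannot all have the same
dimension. For finite groups, homologically trivial free actions were
constructed by \"Unl\"u and Yal\c c\i n \cite{U-Y} on complexes homotopy
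equivalent to products of spheres, and by Davis \cite{D} on the products
themselves. Our action is free already on the first $n+1$ factors, and it
extends to a free action of $U(n)$. For $G=U(n)$, at least $n$ factors are
necessary \cite{A-H}.

Not every smooth bundle over $BG$ comes from an action on its fibre
\cite{Re}. The next result shows that the distinction disappears on each
skeleton after the fibre is multiplied by spheres.

\begin{thm}\label{thm:main2}
Let $G$ be a compact Lie group and $k$ a positive integer. There is a product
$M$ of odd-dimensional spheres with the following property. For any closed
manifold $F$ and any map $\phi:BG\to B\Diff(F)$, there is a free smooth action
of $G$ on $F\times M$ whose classifying map is homotopic on the $k$-skeleton to
\[
BG\xrightarrow{\ \phi\ }B\Diff(F)\xrightarrow{\ \times\,{\rm id}_M\ }
B\Diff(F\times M).
\]
\end{thm}

The same construction determines which outcomes of the visibility problem are
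possible for smooth actions: all of them are.

\begin{thm}\label{thm:main3}
Let $G$ be a compact connected Lie group and $\mathcal K$ a graded subspace of
$\pi_*(G)\otimes\Q$. There is a free smooth action of $G$ on a product $M$ of
odd-dimensional spheres for which the three maps from $\pi_*(G)\otimes\Q$ to
\[
\pi_*(\Diff_1(M))\otimes\Q,\qquad \pi_*(\Homeo_1(M))\otimes\Q,\qquad
\pi_*(\aut_1(M))\otimes\Q
\]
all have kernel $\mathcal K$. In particular, every subset of $n(G)$ has the
form $vd(G,M)$.
\end{thm}

\begin{ex}\label{ex:SU2}
For $G=SU(2)$ an invisible action can be written down. Consider the Hopf
bundle $S^{95}\to{\mathbb H}P^{23}$ and its adjoint bundle $\ad$. Choose a
vector bundle $\nu$ of sufficiently large rank $c+1$ such that
$T{\mathbb H}P^{23}\oplus\ad\oplus\nu$ is trivial. Let $M'$ be the pullback of
the sphere bundle $S(\nu)$ to $S^{95}$. Then $M'\cong S^{95}\times S^c$ carries
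a free action of $G$, and $G\to\Diff(M'\times S^b)$ is null-homotopic for every
odd $b$; see Remark \ref{rem:SU2}.
\end{ex}

The freeness in Theorem \ref{thm:main1} is essentially forced. The following
elementary criterion applies in particular to every product of spheres.

\begin{prop}\label{prop:positive}
Let a compact connected simple Lie group $G$ act smoothly and non-trivially on
a closed connected manifold $M$ with $p_1(M)=0$ in $H^4(M;\Q)$. If some
isotropy group is infinite, then
$\pi_3(G)\otimes\Q\to\pi_3(\Homeo_1(M))\otimes\Q$ is injective.
\end{prop}

The proof of Theorem \ref{thm:main1} has a homotopical part and a geometric
part. In the first we remove isotropy by one spherical fibration at a time.
This plan is due to \"Unl\"u and Yal\c c\i n \cite{U-Y}, who build on
\cite{A-S,Kl} and work with finite groups. We give a different construction of
the fibrations, by linear algebra, which applies to $U(n)$ itself. In the
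second part we pass to the boundary of a thickening, as Davis does in
\cite{D}. We then trivialize the resulting bundle by fibrewise forms of
Mazur's stable equivalence theorem \cite{Ma} and of the product formula for
Whitehead torsion \cite{K-S}. Results of this kind are familiar in concordance
theory \cite{H,B-L}; we prove the form that we need directly.

The paper is organized as follows. Section 2 collects standard facts. The
spherical fibrations are constructed in Section 3, and Section 4 gives a
criterion for a smooth bundle to be trivial. Theorem \ref{thm:main1} is proved
in Section 5, Theorems \ref{thm:main2} and \ref{thm:main3} in Section 6, and
Proposition \ref{prop:positive} in Section 7. In the Appendix we observe that
a visible action may yield no rational characteristic classes.

\section{Preliminaries}

Manifolds, actions and bundles of manifolds are smooth. Corners are rounded
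off, and in the presence of a free action this is done in the orbit space.
Recall that a $\Diff(F)$-bundle over a manifold is isomorphic to a smooth one.
For a bundle of manifolds $E\to X$, we write $T_vE$ for the vertical tangent
bundle and $\partial E$ for the bundle of boundaries of the fibres. We write
$\xi^m$ for the $m$-fold direct sum of a vector space or vector bundle $\xi$.

Let $V_k$ be the Stiefel manifold of orthonormal $n$-frames in $\C^{n+k}$. For
a closed subgroup $G$ of $U(n)$, put $B_kG=V_k/G$. The union of these closed
manifolds is $BG$. Since $V_k$ is $2k$-connected, we have the following.

\medskip\noindent
(F1) A principal $G$-bundle over a CW complex of dimension at most $2k$ is
induced from $V_k\to B_kG$ by a map which is unique up to homotopy.

\medskip
Fibrations with fibre $S^q$ over a CW complex are classified, up to fibre
homotopy equivalence, by maps to $B\aut(S^q)$ \cite{St}. The homotopy extension
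property thus gives:

\medskip\noindent
(F2) Let $Z$ be the union of subcomplexes $Z_-$ and $Z_+$. Two $S^q$-fibrations
over $Z_-$ and $Z_+$ which are fibre homotopy equivalent over $Z_-\cap Z_+$
are, up to fibre homotopy equivalence, restrictions of one over $Z$.

\medskip
Write $\Sigma^{*l}$ for the $l$-fold fibrewise join of a spherical fibration
$\Sigma$, so that $S(\xi)^{*l}=S(\xi^l)$. Over a finite complex, stable classes
of spherical fibrations form a finite group under the join, because the
positive stable stems are finite; compare \cite{At}. Moreover, a stably trivial
fibration is trivial if its fibre dimension is large compared with the
dimension of the base. Hence:

\medskip\noindent
(F3) For a spherical fibration $\Sigma$ over a finite complex, there are
arbitrarily large $l$ for which $\Sigma^{*l}$ is fibre homotopy trivial.

\medskip
We use two theorems of differential topology.

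\medskip\noindent
(F4) (Smale; see \cite{Mi}.) A simply-connected $h$-cobordism of dimension at
least $6$ is diffeomorphic to a product, relative to one end.

\medskip\noindent
(F5) (Phillips \cite{P}.) Let $O$ be a manifold without boundary and without
compact components. Then $g\mapsto dg$ induces a bijection from the path
components of the space of submersions $O\to\R$ to those of the space of
nowhere vanishing $1$-forms on $O$.

\section{A tower of spherical fibrations over $BU(n)$}

The goal of this section is the homotopical form of Theorem \ref{thm:main1}.

\begin{thm}\label{thm:tower}
Let $X$ be a non-empty finite complex with a map to $BU(n)$, and let $k\geq2$.
There is a fibration $Z\to BU(n)$ such that:

{\rm(i)} the fibre is homotopy equivalent to
$Y=S^{q_1}\times\cdots\times S^{q_n}$, where each $q_i$ is odd and greater
than $k$;

{\rm(ii)} the pullback to $X$ is fibre homotopy trivial;

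{\rm(iii)} $Z$ has the homotopy type of a finite complex.
\end{thm}

We say that a Hermitian vector bundle $\xi$ has {\it property} $(P_j)$ if there
are finitely many sections which span a subspace of dimension at least $j$ in
every fibre. Equivalently, for some $N$ there is a bundle map from the trivial
bundle $\C^N$ to $\xi$ of rank at least $j$ everywhere. The property is
preserved by pullback. The key step raises $j$ by one.

\begin{prop}\label{prop:key}
Let $\xi$ be a complex vector bundle of rank $n$ over a CW complex $Z$, and
suppose that $\xi$ has property $(P_j)$ with $0\leq j<n$. There is a fibration
$\Sigma\to Z$ with fibre an odd-dimensional sphere such that, for every
$l\geq1$, the pullback of $\xi$ to the total space of $\Sigma^{*l}$ has
property $(P_{j+1})$.
\end{prop}

\begin{proof}
If $j=0$, take $\Sigma=S(\xi)$ and use the $l$ tautological sections over
$S(\xi^l)$. Assume now that $j\geq1$. The statement is homotopy invariant, so
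we may assume that $Z$ is a simplicial complex.

Let $A:\C^N\to\xi$ have rank at least $j$ everywhere, with $N>j$. The
eigenvalues $\mu_1\geq\cdots\geq\mu_N$ of $A^*A$ are continuous functions on
$Z$, and $\mu_j>0$. Put
\[
t=\mu_{j+1}/\mu_j:Z\longrightarrow[0,1].
\]
Then $t(z)=0$ if and only if $A_z$ has rank exactly $j$. Over $\{t<1\}$, the
eigenspaces for $\mu_1,\dots,\mu_j$ span a subbundle $L\subset\C^N$ of rank
$j$, on which $A$ is injective. Let $\eta$ be the orthogonal complement of
$A(L)$ in $\xi$ over $\{t<1\}$. We shall extend the sphere bundle of a multiple
of $\eta$ from a neighbourhood of $t^{-1}(0)$ to all of $Z$.

The bundle $L$ is pulled back from the Grassmannian of $j$-planes in $\C^N$,
which is a finite complex. By (F3) we can fix $e\geq1$ such that
\begin{equation}\label{eq:J}
S(L^e)\ \text{ is fibre homotopy trivial over }\{t<1\}.
\end{equation}
Choose $r$ so large that $m=er$ satisfies $m>ej+2N^2$. Regard $(\C^N)^m$ as the
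sum of $r$ blocks, each equal to $(\C^N)^e$. For any $j$-plane
$L\subset\C^N$, let $L_i$ be the copy of $L^e$ in the $i$th block. Let
$T_1,\dots,T_r$ be copies of $\C^{ej}$, equipped with linear maps
$\varphi_i:T_i\to(\C^N)^m$ to be chosen. Form the external direct sums
\begin{align*}
E_i&=T_1\oplus\cdots\oplus T_i\oplus L_{i+1}\oplus\cdots\oplus L_r
&&(0\leq i\leq r),\\
E_i^+&=E_{i-1}\oplus T_i=E_i\oplus L_i&&(1\leq i\leq r).
\end{align*}
Each has a natural map to $(\C^N)^m$.

\medskip\noindent
{\it Claim 1.} The maps $\varphi_i$ can be chosen so that
$E_i^+\to(\C^N/R)^m$ is injective for every $i$, every $j$-plane $L$, and every
subspace $R\subset\C^N$ of codimension greater than $j$ with $L\cap R=0$.

\medskip
We grant the claim for the moment and apply it with $R=\ker A_z$. It shows that
the composite $E_i^+\to(\C^N)^m\to\xi^m$ is injective over $\{0<t<1\}$. The
bundle $E_r$ does not involve $L$. Taking any $j$-plane $L$ with $L\cap R=0$,
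we see that $E_r\to\xi^m$ is injective over all of $\{t>0\}$. We therefore have
vector bundles
\[
\zeta_i=\xi^m/E_i,\qquad \rho_i=\xi^m/E_i^+
\]
over $\{0<t<1\}$. Furthermore, $\zeta_0\cong\eta^m$ is defined over $\{t<1\}$,
and $\zeta_r$ is defined over $\{t>0\}$.

The two descriptions of $E_i^+$ give isomorphisms
\[
\zeta_{i-1}\cong\rho_i\oplus\C^{ej},\qquad \zeta_i\cong\rho_i\oplus L^e
\]
over $\{0<t<1\}$. Joining a trivialization from \eqref{eq:J} with the identity
of $S(\rho_i)$, we obtain a fibre homotopy equivalence
$S(\zeta_{i-1})\simeq S(\zeta_i)$. Consequently
\[
S(\eta^m)\simeq S(\zeta_r)\quad\text{over }\{0<t<1\}.
\]
After subdivision, $Z$ is the union of subcomplexes $Z_-\subset\{t<1\}$ and
$Z_+\subset\{t>0\}$. By (F2) there is a fibration $\Sigma\to Z$, with fibre
$S^{2m(n-j)-1}$, whose restriction to $Z_-$ is equivalent to $S(\eta^m)$.

Now let $l\geq1$. A fibre homotopy equivalence
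$\Sigma^{*l}|_{Z_-}\to S(\eta^{ml})$ provides $ml$ sections of the pullback of
$\eta\subset\xi$, and these have no common zero. Choose a continuous function
on $Z$ which equals $1$ on $t^{-1}(0)$ and has support in the open set
$Z\setminus Z_+\subset Z_-$. Multiplying the new sections by this function
extends them over all of $\Sigma^{*l}$. Where $t>0$, the columns of $A$ already
span a subspace of dimension at least $j+1$. Where $t=0$, they span $A(L)$, and
some new section is non-zero and orthogonal to $A(L)$. This proves
$(P_{j+1})$.
\end{proof}

\begin{proof}[Proof of Claim 1]
Fix $i$, $L$ and $R$. The injectivity in question is equivalent to that of the
map
\[
\varphi_1\oplus\cdots\oplus\varphi_i:\ \C^{iej}\longrightarrow
(\C^N/R)^m\big/(L_i\oplus\cdots\oplus L_r).
\]
The target has dimension at least
\[
m(j+1)-(r-i+1)ej=m+(i-1)ej.
\]
Non-injective linear maps $\C^a\to\C^b$ with $a\leq b$ form a subvariety of
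codimension $b-a+1$. Thus the tuples $(\varphi_1,\dots,\varphi_r)$ which fail
for the given $i$, $L$ and $R$ have codimension at least $m-ej+1>2N^2$. The
pairs $(L,R)$ range over finitely many algebraic varieties, each of dimension
at most $2N^2$. Hence the tuples which fail for some $i$, $L$ and $R$ lie in a
proper subvariety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Let $\xi$ be the universal bundle over $Z_0=BU(n)$, and let $Y_0$ be a point.
Suppose that $j<n$ and that we have a fibration $Z_j\to BU(n)$ with two
properties: the pullback of $\xi$ has $(P_j)$, and $Z_j|_X$ is fibre homotopy
equivalent to $X\times Y_j$, where $Y_j$ is a product of $j$ spheres of odd
dimension greater than $k$.

The space $Z_j$ has the homotopy type of a CW complex, so Proposition
\ref{prop:key} gives a spherical fibration $\Sigma\to Z_j$. Since
$Z_j|_X\simeq X\times Y_j$ is homotopy finite, (F3) gives an $l$ such that
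$\Sigma^{*l}$ is trivial over $Z_j|_X$ and has fibre dimension $q_{j+1}>k$.
This dimension is odd. Let $Z_{j+1}$ be the total space of $\Sigma^{*l}$, and
put $Y_{j+1}=Y_j\times S^{q_{j+1}}$. Then both properties hold for $j+1$.

The fibration $Z=Z_n\to BU(n)$ satisfies (i) and (ii), and $Z$ is
simply-connected. By the Serre spectral sequence, $H_*(Z;\Z)$ is of finite
type and $H^*(Z;\Z)$ is a finitely generated module over the noetherian ring
$H^*(BU(n);\Z)$. Property $(P_n)$ says that the pullback of $\xi$ is a quotient
of a trivial bundle of finite rank. Hence $Z\to BU(n)$ factors, up to homotopy,
through a finite Grassmannian. The image of $H^*(BU(n);\Z)$ in $H^*(Z;\Z)$ is
therefore a finitely generated abelian group, and so are $H^*(Z;\Z)$ and
$H_*(Z;\Z)$. A simply-connected CW complex with finitely generated total
homology is homotopy finite. This proves (iii).
\end{proof}

\section{A triviality criterion for smooth bundles}

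Throughout this section, $X$ is a non-empty closed manifold.

\begin{prop}\label{prop:trivial}
Let $E\to X$ be a bundle whose fibre is a compact manifold $W$, and let $Y$ be
a closed simply-connected manifold. Suppose that there is a fibre homotopy
equivalence $f:X\times Y\to E$ such that $f^*T_vE$ is stably isomorphic to the
pullback of $TY$. Then the following hold for all sufficiently large $a$,
where $c=\dim W+a-\dim Y-1$.

{\rm(i)} The manifold $\partial(W\times D^a)$ is diffeomorphic to
$Y\times S^c$.

{\rm(ii)} For every odd $b$, the bundle
$\partial(E\times D^a)\times S^b\to X$ is smoothly trivial.
\end{prop}

Let $P_0$ and $P_1$ be bundles of closed manifolds over $X$, and let $H\to X$
be a bundle of compact cobordisms from $P_0$ to $P_1$. We call $H$ a {\it
bundle of product cobordisms} if each fibre $H_x$ is diffeomorphic to
$(P_0)_x\times[0,1]$ relative to $(P_0)_x$. No compatibility between these
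diffeomorphisms is required, so $P_0$ and $P_1$ need not be isomorphic. An
odd-dimensional sphere removes the difference.

\begin{lem}\label{lem:product}
Suppose that there is a bundle of product cobordisms from $P_0$ to $P_1$. Then
$P_0\times S^b$ and $P_1\times S^b$ are isomorphic bundles over $X$ for every
odd $b$.
\end{lem}

We deduce the proposition first, and prove the lemma afterwards.

\begin{proof}[Proof of Proposition \ref{prop:trivial}]
After a fibre homotopy, $f$ is smooth and takes values in the interiors of the
fibres. For large $a$, choose an embedding $\iota:Y\to\operatorname{int}D^a$.
The map $(x,y)\mapsto(f(x,y),\iota(y))$ is a fibrewise embedding of $X\times Y$
in $E\times D^a$. Its normal bundle is stably trivial by hypothesis. It has
rank $c+1$, so it is trivial once $c+1>\dim(X\times Y)$. A fibrewise tubular
neighbourhood is then an embedding
\[
X\times Y\times D^{c+1}\longrightarrow\operatorname{int}(E\times D^a)
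\]
over $X$. The closure $H$ of its complement is a bundle of cobordisms from
$X\times Y\times S^c$ to $\partial(E\times D^a)$.

Take $a\geq3$ and $c\geq5$. The manifold $W\times D^a$ is simply-connected. Its
boundary is simply-connected too, because the pair
$(W\times D^a,\partial(W\times D^a))$ is $(a-1)$-connected. So are
$Y\times S^c$ and, by general position, each fibre $H_x$. By excision,
\[
H_*(H_x,Y\times S^c;\Z)\cong H_*(W\times D^a,Y\times D^{c+1};\Z)=0.
\]
Together with Lefschetz duality, this shows that $H_x$ is an $h$-cobordism. By
(F4), $H$ is a bundle of product cobordisms. This gives (i), and Lemma
\ref{lem:product} gives (ii).
\end{proof}

The proof of Lemma \ref{lem:product} needs two auxiliary results.

\begin{lem}\label{lem:inverse}
Let $H$ be a bundle of product cobordisms from $P_0$ to $P_1$. There is a
bundle of cobordisms $H'$ from $P_1$ to $P_0$ such that
$H\cup_{P_1}H'\cong P_0\times[0,1]$ and $H'\cup_{P_0}H\cong P_1\times[0,1]$
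over $X$, relative to the boundaries.
\end{lem}

\begin{proof}
Fix a fibrewise collar $C=P_0\times[0,\frac12]\subset H$, and put
$C^\circ=P_0\times[0,\frac12)$. Cover $X$ by finitely many compact sets
$X_\alpha$, each contained in an open disc. Over such a disc, local triviality
and the uniqueness of collars allow us to extend $C$ to a product structure
$H\cong P_0\times[0,1]$. Push down along the second coordinate, and damp the
push by a cut-off function on the disc. The result is a fibrewise embedding
$\psi_\alpha:H\to H$ which is the identity near $P_0$, maps $C^\circ$ into
itself, and maps $H|_{X_\alpha}$ into $C^\circ$.

The composite of all the $\psi_\alpha$ embeds $H$ in $C^\circ$. Let $H'$ be the
closure of the complement of its image in $C$. Then
$H\cup H'\cong P_0\times[0,1]$, so $H'$ is a right inverse of $H$ under the
composition of cobordisms. By the uniqueness of collars, $H'$ is again a bundle
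of product cobordisms. It therefore has a right inverse as well, and it follows
that $H'$ is a two-sided inverse of $H$.
\end{proof}

Let $y_0$ be the first coordinate on $S^b\subset\R^{b+1}$. Put
$D_+=\{y_0\geq-\frac12\}$ and $D_-=\{y_0\leq\frac12\}$.

\begin{lem}\label{lem:functions}
For odd $b$, there is a smooth family of functions $g_\tau:S^b\to\R$,
$0\leq\tau\leq1$, such that $g_0$ has no critical point on $D_+$, $g_1$ has
none on $D_-$, and no $g_\tau$ has one on $D_+\cap D_-$.
\end{lem}

\begin{proof}
Since $b$ is odd, $S^b$ has a nowhere vanishing $1$-form $\omega$. Let
$O_\pm\supset D_\pm$ be the complements of the two poles. By (F5) there are
submersions $g_\pm:O_\pm\to\R$ whose differentials are homotopic to $\omega$
through nowhere vanishing forms. By (F5) again, their restrictions to
$O_+\cap O_-$ are joined by a path of submersions. Near the compact set
$D_+\cap D_-$, we may take this path to be smooth in $\tau$ and stationary near
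its ends. We have now defined the required function near the closed subset
\[
(D_+\times\{0\})\cup((D_+\cap D_-)\times[0,1])\cup(D_-\times\{1\})
\]
of $S^b\times[0,1]$. Extend it by a partition of unity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:product}]
Let $H$ be the given bundle, and let $H'$ be as in Lemma \ref{lem:inverse}. Glue
copies $H_i$ and $H_i'$ of these bundles, for $i\in\Z$, to form
\[
Q=\cdots\cup H_0\cup H_0'\cup H_1\cup H_1'\cup\cdots.
\]
Grouping the pieces in the two possible ways gives isomorphisms
$Q\cong P_0\times\R$ and $Q\cong P_1\times\R$ over $X$. Let
$h_0,h_1:Q\to\R$ be the corresponding projections. They are normalized so that
$h_0$ maps $H_i\cup H_i'$, and $h_1$ maps $H_i'\cup H_{i+1}$, onto $[i,i+1]$.
Both are proper, both are submersions on each fibre, and $|h_1-h_0|\leq2$.

For smooth functions $s:S^b\to[0,1]$ and $g:S^b\to\R$ and a constant $T>0$,
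define $\Phi:Q\times S^b\to\R$ by
\[
\Phi(q,y)=(1-s(y))\,h_0(q)+s(y)\,h_1(q)+T\,g(y).
\]
This function is proper, since it differs from $h_0$ by a bounded function.
Suppose that
\begin{equation}\label{eq:large}
T\,|dg|>2\,|ds|\quad\text{on }\{0<s<1\}.
\end{equation}Then $\Phi$ has no critical point on any fibre over $X$. Indeed, where $s$ is
$0$ or $1$, its derivative along the fibres of $Q$ is $dh_0$ or $dh_1$.
Elsewhere its derivative along $S^b$ is $(h_1-h_0)\,ds+T\,dg$, which is
non-zero by \eqref{eq:large}.

Choose a smooth function $\sigma:S^b\to[0,1]$ which equals $0$ for
$y_0\leq-\frac12$ and $1$ for $y_0\geq\frac12$. With $g_\tau$ as in Lemma
\ref{lem:functions}, consider the following three consecutive paths of pairs
$(s,g)$, each with $0\leq\tau\leq1$:
\[
(\tau\sigma,\ g_0),\qquad(\sigma,\ g_\tau),\qquad
(\sigma+\tau(1-\sigma),\ g_1).
\]
Along them, the set $\{0<s<1\}$ lies in $D_+$, in $D_+\cap D_-$ and in $D_-$,
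respectively. On these compact sets the relevant $dg$ is nowhere zero, so a
single constant $T$ satisfies \eqref{eq:large} along all three paths.

For each path, the zero sets of the functions $\Phi$ thus form a manifold whose
projection to $X\times[0,1]$ is a proper submersion. By Ehresmann's theorem it
is a bundle, so its two ends are isomorphic over $X$. At the beginning of the
first path the zero set is the graph $\{h_0=-Tg_0\}$, which is
$P_0\times S^b$. At the end of the third it is the graph $\{h_1=-Tg_1\}$, which
is $P_1\times S^b$.
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}

We may assume that $k\geq2$. Put $\Gamma=U(n)$ and $X=B_k\Gamma$. Let
$Z\to B\Gamma$ and $Y$ be given by Theorem \ref{thm:tower}.

We first replace $Z$ by a manifold with a suitable tangent bundle. A regular
neighbourhood in Euclidean space gives a compact parallelizable manifold
$N_0\simeq Z$. The map $Z\to B\Gamma$ determines a principal $\Gamma$-bundle
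over $N_0$, with adjoint bundle $\ad$. Choose a vector bundle $\nu$ over $N_0$
such that $\ad\oplus\nu$ is trivial, and let $N_1$ be the disc bundle of $\nu$.
Let $W\to N_1$ be the pullback of the principal bundle. Then $W$ is a compact
manifold with a free action of $\Gamma$. The bundle
\[
TW/\Gamma\cong TN_1\oplus\ad
\]
over $N_1$ is trivial, so $W$ has a framing by $\Gamma$-invariant vector
fields.

Consider the bundle $E=V_k\times_\Gamma W\to X$. The invariant framing
trivializes $T_vE$. The projection $E\Gamma\times_\Gamma W\to N_1$ is a
homotopy equivalence. Under it, the map to $B\Gamma$ corresponds to the
classifying map of $W\to N_1$. Thus $E\Gamma\times_\Gamma W\to B\Gamma$ is
fibre homotopy equivalent to $Z\to B\Gamma$. By Theorem \ref{thm:tower}(ii),
there is a fibre homotopy equivalence $X\times Y\to E$. The manifold $Y$ is
simply-connected and stably parallelizable, so Proposition \ref{prop:trivial}
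applies.

Choose $a$ large and such that $c$ is odd and greater than $k$. Choose an odd
$b>k$. Let $\Gamma$ act trivially on $D^a$ and $S^b$, and put
\[
M=\partial(W\times D^a)\times S^b.
\]
The action on $\partial(W\times D^a)$ is free. By Proposition
\ref{prop:trivial}, we have
\[
M\cong S^{q_1}\times\cdots\times S^{q_n}\times S^c\times S^b,
\]
and the bundle $V_k\times_\Gamma M\to X$ is trivial. Restrict the action to
$G$ and pull this bundle back along $B_kG\to X$. We find that
\begin{equation}\label{eq:trivial}
V_k\times_GM\longrightarrow B_kG\quad\text{is smoothly trivial.}
\end{equation}
By (F1), the $M$-bundle associated with any principal $G$-bundle over a complex
of dimension at most $k$ is then trivial. This proves the first assertion.

If $k>\dim G$, apply this to the principal $G$-bundle over the suspension of
$G$ whose clutching function is the identity. The associated $M$-bundle has
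clutching function $\lambda_{G,M}$. Since that bundle is trivial,
$\lambda_{G,M}$ is null-homotopic. \qed

\begin{rem}\label{rem:SU2}
In Example \ref{ex:SU2}, the bundle over $S^4$ associated with the action on
$S^{95}\subset{\mathbb H}^{24}$ is the sphere bundle of $24$ copies of the
quaternionic Hopf line bundle. It is fibre homotopy trivial, because the third
stable stem is $\Z/24$. Write $\nu=\nu_0\oplus\R^a$ with
$T{\mathbb H}P^{23}\oplus\ad\oplus\nu_0$ trivial, and let $W$ be the pullback
to $S^{95}$ of the disc bundle of $\nu_0$. Then $W$ has an invariant framing
and $M'=\partial(W\times D^a)$. The assertions of the example follow from
Proposition \ref{prop:trivial} with $X=S^4$ and $Y=S^{95}$.
\end{rem}

\begin{rem}
The restriction to a skeleton in Theorem \ref{thm:main1} is necessary when $G$
is non-trivial. If $B\lambda_{G,M}$ were null-homotopic, then
$H^*(BG;{\mathbb F}_p)$ would inject into the finite-dimensional space
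$H^*(M/G;{\mathbb F}_p)$ for every prime $p$. This fails whenever $G$ has an
element of order $p$.
\end{rem}

\section{Proofs of Theorems \ref{thm:main2} and \ref{thm:main3}}

Embed $G$ in $U(n)$, and let $M$ be a product of odd-dimensional spheres with a
free action satisfying \eqref{eq:trivial}. Fix $l\geq k$ with
$2l\geq\dim(V_k\times_GM)$.

\begin{prop}\label{prop:realize}
Let $\mathcal E\to B_lG$ be a bundle with closed fibre $F$. There is a free
$G$-manifold $\widehat M$, diffeomorphic to $F\times M$, such that
$V_k\times_G\widehat M$ and $\mathcal E|_{B_kG}\times M$ are isomorphic bundles
over $B_kG$.
\end{prop}

\begin{proof}
By (F1), the principal bundle $M\to M/G$ is classified by a smooth map
$f:M/G\to B_lG$. Let $\widehat M$ be the pullback of $\mathcal E$ along
$M\to M/G\to B_lG$. The action on $M$ lifts to a free action on $\widehat M$.
The manifold $V_k\times_G\widehat M$ is the pullback of $\mathcal E$ along the
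first of the two maps
\[
V_k\times_GM\to M/G\xrightarrow{\ f\ }B_lG,\qquad
V_k\times_GM\to B_kG\subset B_lG.
\]
Both maps classify the principal bundle $V_k\times M\to V_k\times_GM$, so they
are homotopic by (F1). Therefore, as bundles over $B_kG$,
\[
V_k\times_G\widehat M\ \cong\
\mathcal E|_{B_kG}\times_{B_kG}(V_k\times_GM)\ \cong\
\mathcal E|_{B_kG}\times M,
\]
where the last step uses \eqref{eq:trivial}. Restriction to a fibre gives
$\widehat M\cong F\times M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Apply Proposition \ref{prop:realize} to the bundle classified by the
restriction of $\phi$ to $B_lG$. By (F1), the inclusion of the $k$-skeleton of
$BG$ factors through $B_kG$ up to homotopy.
\end{proof}

For Theorem \ref{thm:main3} we need the following standard lemma.

\begin{lem}\label{lem:Chern}
Let $X$ be a finite complex and $x\in H^{2d}(X;\Z)$, with $d\geq1$. There is a
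complex vector bundle of rank $d$ over $X$ with $c_1=\cdots=c_{d-1}=0$ and
$c_d=mx$ for some integer $m\neq0$.
\end{lem}

\begin{proof}
The Chern classes define a map $BU(d)\to\prod_{i=1}^dK(\Z,2i)$ whose homotopy
fibre has finite homotopy groups. Put $K=K(\Z,2d)$. Given a finite abelian group
$\pi$ and $s>0$, multiplication by a suitable positive integer on $K$ induces
zero on $H^s(K;\pi)$. For $\pi=\Z/p$ this holds because $H_s(K;\Z/p)$ is finite
and the telescope $K(\Q,2d)$ is acyclic mod $p$. The general case follows by
induction on the order of $\pi$.

We can thus kill the successive obstructions to lifting the inclusion of the
last factor $K$ through the Moore--Postnikov tower, by precomposing with such
multiplications. Some positive multiple of the inclusion therefore lifts
through any given finite number of stages. Compose with $x:X\to K$. Since $X$
is finite-dimensional, we obtain a lift to $BU(d)$.
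\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Take $k>\dim G$, and choose $M$ and $l$ as above. The rational homotopy of $G$
lies in odd degrees at most $\dim G$. In this range we identify
$\pi_{2d-1}(G)$ with $\pi_{2d}(BG)=\pi_{2d}(B_kG)$. The space
$\pi_*(BG)\otimes\Q$ is dual to the space of indecomposables of $H^*(BG;\Q)$.
Hence there are classes $x_i\in H^{2d_i}(BG;\Z)$, $1\leq i\leq r$, whose common
annihilator is $\mathcal K$.

Lemma \ref{lem:Chern} gives a bundle $\zeta_i$ of rank $d_i$ over $B_lG$ whose
top Chern class is a non-zero multiple of $x_i$ and whose other Chern classes
vanish. Let $\mathcal E$ be the fibre product of the sphere bundles
$S(\zeta_i)$. Proposition \ref{prop:realize} gives a free action on
\[
\widehat M\cong S^{2d_1-1}\times\cdots\times S^{2d_r-1}\times M.
\]
The $\widehat M$-bundle over $S^{2d}$ associated with $\alpha\in\pi_{2d}(B_kG)$
is $\alpha^*\mathcal E\times M$.

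Suppose that $\alpha\otimes1\in\mathcal K$. Then all rational Chern classes of
each $\alpha^*\zeta_i$ vanish, so $\alpha^*\zeta_i$ has finite order in
$\pi_{2d}(BU(d_i))$. A non-zero multiple of $\alpha$ thus gives a smoothly
trivial bundle. Hence $\alpha$ maps to zero in
$\pi_*(\Diff_1(\widehat M))\otimes\Q$.

Suppose that $\alpha\otimes1\notin\mathcal K$. Then some $\alpha^*\zeta_i$ has
non-zero Euler class in $H^{2d}(S^{2d};\Q)$. The generator of this group pulls
back to zero on $S(\alpha^*\zeta_i)$, and hence on
$\alpha^*\mathcal E\times M$. So this bundle is not fibre homotopy trivial. The
same applies to every non-zero multiple of $\alpha$, and therefore $\alpha$ has
non-zero image in $\pi_*(\aut_1(\widehat M))\otimes\Q$.

The three kernels are nested. We have shown that the smallest contains
$\mathcal K$ and the largest is contained in $\mathcal K$, so $\widehat M$ is
the required manifold.
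\end{proof}

\section{Proof of Proposition \ref{prop:positive}}

We use rational coefficients. Let $\pi:EG\times_GM\to BG$ be the Borel
fibration, and let $p$ be the first Pontrjagin class of its vertical tangent
bundle. We have $H^i(BG)=0$ for $0<i<4$, and $H^4(BG)$ is spanned by one class
$x$. Since $p$ restricts to zero on the fibre, the Serre spectral sequence
gives $p=\kappa\,\pi^*x$ for some $\kappa\in\Q$.

By hypothesis, some circle $S\subset G$ fixes a point $z\in M$. The kernel of
the action is finite and $M$ is connected, so $S$ acts non-trivially on $T_zM$.
Let $w_i$ be its weights, and let $u$ generate $H^2(BS;\Z)$. The pullback of
$p$ along the map $BS\to EG\times_GM$ defined by $z$ is
$(\sum w_i^2)u^2\neq0$. Thus $\kappa\neq0$.

Let $\alpha\in\pi_4(BG)$ have infinite order, and let $E_\alpha\to S^4$ be the
associated bundle. Suppose that it is topologically trivial. Then $H^4(S^4)$
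injects into $H^4(E_\alpha)$. Since $S^4$ is stably parallelizable,
$p_1(E_\alpha)$ is the image of $\kappa\,\alpha^*x$, which is non-zero. On the
other hand, $E_\alpha$ is homeomorphic to $S^4\times M$, and
$p_1(S^4\times M)=0$. This contradicts the topological invariance of rational
Pontrjagin classes \cite{N}. \qed

\section{Appendix. Characteristic classes}

One motivation in \cite{Ku} for studying visibility is to find characteristic
classes of $M$-bundles. For general actions the two problems are different.
The following observation is a simple instance of the vanishing phenomenon for
equivariant cohomology of free loop spaces found by Goodwillie \cite{Go}.

\begin{prop}\label{prop:classes}
Let a compact simply-connected Lie group $G$ act on a closed manifold $M$, and
let it act trivially on $S^1$. Then
$H^*(B\Diff_1(M\times S^1);\Q)\to H^*(BG;\Q)$ is zero in positive degrees.
\end{prop}

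\begin{proof}
The action extends to the connected group $LG\rtimes S^1$, where $LG$ is the
group of smooth loops and $S^1$ acts by rotation. The classifying space of this
group is $ES^1\times_{S^1}LBG$, and $BG$ maps to it through the constant loops
in the fibre $LBG$.

Write $H^*(BG;\Q)=\Q[x_1,\dots,x_r]$. By \cite{V-B}, $H^*(LBG;\Q)$ is the free
graded commutative algebra on the $x_i$ and classes $\bar x_i$ of degree
$\deg x_i-1$. Moreover, a class which extends to $ES^1\times_{S^1}LBG$ is
annihilated by the derivation $\Delta$ with $\Delta x_i=\bar x_i$ and
$\Delta\bar x_i=0$.

Write such a class as $f(x_1,\dots,x_r)$ plus terms involving the $\bar x_i$.
Its restriction to $BG$ is $f$. The derivation $\Delta$ raises the number of
factors $\bar x_i$ by one, so $\sum_i(\partial f/\partial x_i)\bar x_i=0$. Hence
$f$ is constant.
\end{proof}

An extra factor $S^1$ with trivial action does not affect the proof of Theorem
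\ref{thm:main3}. Taking $\mathcal K=0$, we see that every compact
simply-connected Lie group has a rationally visible action on a product of
spheres for which no class of positive degree in $H^*(BG;\Q)$, other than zero,
extends to $B\Diff_1$. Starting from Theorem \ref{thm:main1} instead, we obtain
a free action which is detected neither by the homotopy groups of $\Diff_1$ nor
by any rational characteristic class.

\end{document}
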